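# A short proof that every knot has characterising slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby proved that $p/q$ is a characterising slope for a knot $K$ whenever $|p|\le |q|$ and $|q|$ is large. We prove this by one argument that covers all knots, using two short lemmas and standard facts about geometric decompositions and hyperbolic Dehn filling. We use no Floer homology, no knot complement theorem and no combinatorial bounds on exceptional surgeries. The same tools give a short proof of Sorya's stronger theorem, which has no condition on $p$.

## 1. Introduction

Manifolds are compact, connected and oriented, with empty or toral boundary. All homeomorphisms preserve orientation. We write $K=K'$ if a homeomorphism of $S^3$ takes $K$ to $K'$. Slopes $p/q$ are in lowest terms with $q>0$. The slope $p/q$ is *characterising* for $K$ if $S^3_K(p/q)\cong S^3_{K'}(p/q)$ implies $K=K'$.

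**Theorem 1** (Lackenby [La, Theorem 1.1]). *For every knot $K\subset S^3$ there is a constant $C$ such that every slope $p/q$ with $|p|\le q$ and $q\ge C$ is characterising for $K$.*

**Theorem 2** (Sorya [So]). *Theorem 1 holds without the hypothesis $|p|\le q$.*

### Previous work

Lackenby treats the unknot, torus knots, hyperbolic knots and satellite knots separately. The first two cases are quoted from the Floer-theoretic papers [KMOS] and [M1]. For satellites with a hyperbolic outer piece, he matches the two surgered JSJ pieces, realises them as surgeries on knots in an unlink exterior, proves a relative characterisation theorem there, and reglues. Besides facts (A)–(E) below, his proof uses:

- the Gordon–Luecke knot complement theorem, and a relative version of it;
- surgery theorems of Gabai, Wu, Scharlemann, Gordon–Wu, Gordon–Luecke and Lackenby–Meyerhoff;
- a finiteness theorem of Cooper and Lackenby.

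Sorya's theorem builds on this work. Wakelin [Wk] and Sorya–Wakelin [SW] made the constant explicit, using the cone-deformation estimates of [HK, FPS]. That route also quotes [KMOS] and [M1], matches the surgered pieces, and uses the cyclic surgery theorem. Using Theorem 2, McCoy [M2] showed that all but finitely many slopes with $q\ge3$ are characterising for any given knot.

### What is new

The theorems are known; the contribution is the proofs. We prove Theorem 1 in §3 from (A)–(E) alone. None of the other results just listed is used. There are three simplifications.

1. **Pieces are not matched and reglued.** Lemma 3 says that, of two distant slopes on a hyperbolic manifold of bounded volume, at least one has a short geodesic core. The meridian cannot be that slope. This identifies the surgery core inside the closed manifold, whatever the types of the two knots.
2. **One estimate controls the JSJ decomposition.** The slope-length estimate needed to bound volume also shows that the decomposition survives the surgery (Lemma 4). This replaces the exceptional surgery theorems. The same lemma disposes of the unknot, and torus knots need no special treatment.
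3. **Equality of the two slopes replaces the knot complement theorem**, by an elementary homology computation.

In §4, which is not needed for Theorem 1, we obtain Theorem 2. The only extra input there is the classification of lens spaces. Unlike the constants in [SW], ours are not explicit.

We keep two ideas from [La]: that a surgery is remembered by a short geodesic or an exceptional fibre of high order, and that a volume bound gives compactness. The slope-length estimate goes back to [CL].

## 2. Standard facts

Write $X_K$ for the exterior of $K$, $\mu,\lambda$ for its meridian and longitude, and $\Delta$ for the distance between slopes. The *core* of a Dehn filling $Y(\alpha)$ is the core of the attached solid torus. Curves are considered up to isotopy. *Hyperbolic* means that the interior has a complete hyperbolic metric of finite volume.

An *$(r,s)$-cable* has winding number $s\ge2$ and $\gcd(r,s)=1$, so $|rs|\ge2$. We count non-trivial torus knots as cables of the unknot.

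A *block* is either a hyperbolic manifold, or a manifold Seifert fibred over a sphere with $b\ge 0$ holes, with $e$ exceptional fibres and $b+e\ge3$. Blocks are irreducible, with incompressible boundary and non-cyclic fundamental group. By van Kampen's theorem:

**(0)** *A manifold glued from one or more blocks along tori is neither $S^3$ nor a lens space.*

Filling a Seifert block along a slope at distance $d\ge2$ from the fibre gives a Seifert block, in which the core is an exceptional fibre of order $d$.

A Seifert block with boundary has only one Seifert fibration up to isotopy, with one exception [Ja, Ch. VI]. The exception is the block $D^2(2,2)$ over the disc with two exceptional fibres of order 2. It has one further fibration, over the Möbius band, whose fibre is rationally null-homologous.

By a *JSJ decomposition* we mean a decomposition into blocks along disjoint tori (possibly none), such that no two adjacent blocks have Seifert fibrations that agree on their common torus.

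**(A) Existence** (Jaco–Shalen, Johannson, Thurston; see [Bu]). The exterior of a non-trivial knot $K$ has a JSJ decomposition. Call the block $Y$ containing $\partial X_K$ the *outer block*. If $Y$ is Seifert, then one of the following holds.

- $K$ is composite, $Y$ has no exceptional fibres, and the fibre slope is $\mu$.
- $K$ is an $(r,s)$-cable and the fibre slope is $rs$. Here $Y=X_K$ if $K$ is a torus knot, and otherwise $Y$ is the cable space.

**(B) Rigidity.** If two closed manifolds with JSJ decompositions are homeomorphic, then some homeomorphism between them takes blocks to blocks, is an isometry on each hyperbolic block, and preserves fibres on each Seifert block.

This combines uniqueness of the JSJ tori and Mostow–Prasad rigidity [AFW, Ch. 1], Waldhausen's isotopy theorem [Wa], and uniqueness of Seifert fibrations [Ja, JN].

**(C) Thurston's Dehn filling theorem** ([Th, Chs. 5–6], [BP, Ch. E]). Let $Z$ be hyperbolic, and choose some of its boundary tori. There is $\delta(Z)>0$ with the following property. For each $\varepsilon>0$, after finitely many slopes on each chosen torus are excluded, every filling of the chosen tori is hyperbolic of volume at most $\operatorname{vol}Z$. Its cores are geodesics shorter than $\varepsilon$, and all its other primitive closed geodesics are longer than $\delta(Z)$.

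**(D) Jørgensen's theorem** ([Th, Ch. 5], [BP, Theorem E.4.8]). Any sequence of hyperbolic manifolds of bounded volume has a subsequence of the form $Z(\tau_i)$. Here $Z$ is a fixed hyperbolic manifold and the $\tau_i$ are tuples of slopes on a fixed, possibly empty, set of its boundary tori. On each of these tori the slopes are pairwise distinct.

**(E) The $2\pi$-theorem with volume** ([FKP, Theorem 1.1], with geometrisation). Let $Y$ be hyperbolic, and let $\alpha$ be a slope of length $\ell>2\pi$ on the boundary of an embedded horocusp. Then $Y(\alpha)$ is hyperbolic, and
$$\operatorname{vol}Y(\alpha)\ \ge\ \bigl(1-(2\pi/\ell)^2\bigr)^{3/2}\operatorname{vol}Y .$$

## 3. Proof of Theorem 1

**Lemma 3.** *For all $V,\varepsilon>0$ there is $D(V,\varepsilon)$ with the following property. Let $Y$ be hyperbolic of volume at most $V$. Let $\alpha,\beta$ be slopes on one boundary torus of $Y$ with $\Delta(\alpha,\beta)\ge D(V,\varepsilon)$. Then at least one of $Y(\alpha)$, $Y(\beta)$ is hyperbolic with core a geodesic shorter than $\varepsilon$.*

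*Proof.* Suppose there are counterexamples $(Y_i,\alpha_i,\beta_i)$ with $\Delta(\alpha_i,\beta_i)\to\infty$. By (D), after passing to a subsequence, $Y_i=Z(\tau_i)$ and all the $\alpha_i,\beta_i$ lie on one torus of $\partial Z$.

Since $\Delta(\alpha_i,\beta_i)\to\infty$, one of the two sequences of slopes, say $(\alpha_i)$, takes infinitely many values. Pass to a subsequence on which the $\alpha_i$ are distinct. By (C), for large $i$ the manifold $Y_i(\alpha_i)=Z(\tau_i,\alpha_i)$ is hyperbolic, and all its cores are geodesics shorter than $\varepsilon$. This is a contradiction. ∎

**Lemma 4.** *Let $K$ be any non-trivial knot, with outer block $Y$. Let $q\ge100$, and if $K$ is a cable let $|p|\le q$. Then $Y(p/q)$ and the other blocks of $X_K$ form a JSJ decomposition of $S^3_K(p/q)$. Moreover:*

1. *If $Y$ is Seifert, then so is $Y(p/q)$, and its core is an exceptional fibre of order at least $q$.*
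2. *If $Y$ is hyperbolic, then $Y(p/q)$ is hyperbolic, $Y(\mu)$ is not, and $\operatorname{vol}Y\le2\operatorname{vol}Y(p/q)$.*

*Proof.* (1) By (A), the distance from $p/q$ to the fibre is either $q$ or $|p-rsq|\ge 2q-|p|\ge q$.

(2) The sphere $S^3$ is the union of $Y(\mu)$ and the other blocks of $X_K$. By (0), $Y(\mu)$ is not hyperbolic.

Every slope on a maximal horocusp has length at least 1, so the cusp torus has area at least $\sqrt3/2$. We may therefore choose an embedded horocusp at $\partial X_K$ whose boundary has area $A>4/5$. On it, $\ell(\mu)\le2\pi$ by (E). The parallelogram spanned by $\mu$ and $p/q$ has area $qA$, so
$$\ell(p/q)\ \ge\ \frac{qA}{\ell(\mu)}\ >\ \frac{80}{2\pi}\ >\ 4\pi .$$
Now apply (E), noting that $(3/4)^{3/2}>1/2$.

In both cases $Y(p/q)$ is a block. If it is Seifert with boundary, then by (1) it is not $D^2(2,2)$, so its only fibration is the one extending that of $Y$. Hence adjacent fibrations still disagree. ∎

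**Proof of Theorem 1.** Let $|p|\le q$ and $q\ge100$. Suppose that $M=S^3_K(p/q)$ is homeomorphic to $M'=S^3_{K'}(p/q)$.

By Lemma 4 and (0), such a surgery gives $S^3$ or a lens space exactly when the knot is trivial. So we may assume that both knots are non-trivial. Let $Y,Y'$ be their outer blocks, and let $c\subset M$ and $c'\subset M'$ be the cores. Give $M$ and $M'$ the JSJ decompositions of Lemma 4.

Choose positive constants, depending only on $K$, as follows:

- $N$ bounds the orders of the exceptional fibres in the Seifert blocks of $X_K$.
- $V$ bounds the volumes of the hyperbolic blocks of $X_K$.
- $\varepsilon$ is less than the length of every closed geodesic in those hyperbolic blocks, and less than $\delta(Y)$ if $Y$ is hyperbolic.

Call a curve in $M$ or $M'$ *thin* if it is an exceptional fibre of order greater than $N$ in a Seifert block, or a primitive closed geodesic shorter than $\varepsilon$ in a hyperbolic block.

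Assume that $q>N$ and $q\ge D(2V,\varepsilon)$. If $Y$ is hyperbolic, assume also that $q$ exceeds the denominators of the slopes excluded by (C) for $Y$ and $\varepsilon$. These conditions depend only on $K$.

*Step 1: $M$ has no thin curve other than $c$, and its hyperbolic blocks have volume at most $V$.* For the unfilled blocks this holds by the choice of constants. If $Y$ is Seifert, every exceptional fibre of $Y(p/q)$ other than $c$ is an exceptional fibre of $Y$. If $Y$ is hyperbolic, apply (C).

*Step 2: $c'$ is thin.* If $Y'$ is Seifert, this is Lemma 4(1). If $Y'$ is hyperbolic, then by (B) the block $Y'(p/q)$ is isometric to a block of $M$. So $\operatorname{vol}Y'\le2V$ by Lemma 4(2). The slopes $\mu'$ and $p/q$ have distance $q\ge D(2V,\varepsilon)$, and $Y'(\mu')$ is not hyperbolic. By Lemma 3, $c'$ is a geodesic shorter than $\varepsilon$.

*Step 3: $K=K'$.* The homeomorphism $M'\to M$ given by (B) takes thin curves to thin curves, so it takes $c'$ to $c$. After an isotopy it restricts to a homeomorphism $h\colon X_{K'}\to X_K$ taking the slope $p/q$ to the slope $p/q$.

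The map $h$ preserves orientation and the null-homologous slope. So, after orienting the knots suitably,
$$h(\lambda')=\lambda,\qquad h(\mu')=\mu+k\lambda$$
for some integer $k$. Hence $p\mu+(q+kp)\lambda=\pm(p\mu+q\lambda)$. Since $q>1$ we have $p\neq0$, and therefore $k=0$. Thus $h$ preserves meridians, and it extends to a homeomorphism of $S^3$ taking $K'$ to $K$. ∎

## 4. Proof of Theorem 2

Fix $K$. The words "bounded" and "large" refer to constants depending only on $K$. Suppose that $M=S^3_K(p/q)\cong S^3_{K'}(p/q)$, with $q$ large and $p$ arbitrary. The hypothesis $|p|\le q$ was used above only for cables, so we begin with those.

### Cables

We recall a standard computation [Mo, Go]. Let $W$ be the cable space of the $(r,s)$-cable of a knot $L$. For a slope $p/Q$ with $Q\ge2$, put $d=|p-rsQ|\ge1$. Then $W(p/Q)$ is Seifert fibred over the disc, with fibres of orders $s$ and $d$. Its fibre slope on $\partial X_L$ is $r/s$. In $H_1(W)$ we have $\mu_L=s\mu$ and $\lambda=s\lambda_L$, so:

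**(∗)** *The slope on $\partial X_L$ that is rationally null-homologous in $W(p/Q)$ is $p/(s^2Q)$. In lowest terms, its denominator is a multiple of $Q$.*

If $d=1$, then $W(p/Q)$ is a solid torus, and the surgery equals $p/(s^2Q)$ surgery on $L$.

Label torus knots so that $s<|r|$. If $K$ is the $(r,s)$-cable of $L$ and $|p-rsq|=1$, put $(J,Q)=(L,s^2q)$. Otherwise put $(J,Q)=(K,q)$. Define $(J',Q')$ from $K'$ in the same way. Then
$$M\cong S^3_J(p/Q)\cong S^3_{J'}(p/Q').$$
There are at most two possibilities for $J$, and $Q/q$ is bounded.

**It suffices to prove that $J=J'$ and $Q=Q'$.** Indeed, if $Q=Q'=q$, then $K=J$ and $K'=J'$. If $Q=Q'>q$, then $K$ and $K'$ are cables of $J$ with the same $s$. They also have the same $rs$, namely the integer nearest to $p/q$.

If $J$ is itself an $(r_1,s_1)$-cable, then $|p-r_1s_1Q|\ge2$. When $Q=q$ this holds by definition. When $Q=s^2q$ it holds because $s\nmid r$, so that
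$$|p-r_1s_1s^2q|\ \ge\ sq\,|r-r_1s_1s|-1\ \ge\ 2q-1 .$$

Hence, if $J$ is non-trivial, filling its outer block along $p/Q$ gives a block. As in Lemma 4, we obtain a JSJ decomposition of $M$. The only extra case to check is that of the filled block $D^2(2,2)$. By (∗), its second fibre slope is neither integral nor meridional on the companion. By (A), it does not match the adjacent block.

The same applies to $J'$. By (0) and (B), the knots $J$ and $J'$ are both trivial, both non-trivial torus knots, or both of neither kind.

### Case 1: $J$ and $J'$ are trivial

Each of $K,K'$ is trivial or a torus knot. A torus knot $K$ satisfies $|p|=|r|sq\pm1>s^2$. For the unknot put $s=1$. Use primes for $K'$. Then $L(p,s^2q)\cong L(p,s'^2q)$, and we must show that $s=s'$.

Suppose not. Then $0<|s^2-s'^2|<|p|$, so $s^2q\not\equiv s'^2q \pmod p$. The classification of oriented lens spaces therefore gives $(ss'q)^2\equiv1\pmod p$. If $K$ is non-trivial, then also $(rsq)^2\equiv1$, so
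$$r^2\equiv s'^2\pmod p .$$

If both knots are non-trivial, then $rs=r's'$. So $r$ and $s'$ are bounded while $|p|$ is large, which forces $|r|=s'$ and $|r'|=s$. This contradicts $s<|r|$ and $s'<|r'|$.

Otherwise exactly one knot is trivial. The following argument is symmetric in the two knots, so say $s'=1$. Then
$$r^2-1=k(|r|sq\pm1)\quad\text{with}\quad 0<k<|r|-1 .$$
Reducing modulo $r$ shows that $k=1$ and that the sign is minus. So $|r|=sq$, contradicting $\gcd(r,s)=1$.

### Case 2: $J$ and $J'$ are torus knots

Let their parameters be $(r,s)$ and $(r',s')$, and put $d=|p-rsQ|$ and $d'=|p-r's'Q'|$. By (B), $\{|r|,s,d\}=\{|r'|,s',d'\}$ as multisets. We claim that $rsQ=r's'Q'$.

If $d=d'$, the only alternative is $2p=rsQ+r's'Q'$. This is impossible because $q\nmid2p$.

If $d\ne d'$, then $d'\in\{|r|,s\}$ is bounded and $d\in\{|r'|,s'\}$. Hence
$$dq-d'\le|p|\le|rs|Q+d,$$
so $d$ is bounded too. Thus $rsQ$ and $r's'Q'$ are multiples of $q$ within bounded distance of $p$, and they coincide.

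The claim gives $d=d'$, and so $\{|r|,s\}=\{|r'|,s'\}$. Therefore $Q=Q'$, $rs=r's'$ and $J=J'$.

### Case 3: all other knots

We first strengthen Step 3.

**(†)** *Let $L$ be non-trivial. Suppose that a homeomorphism $h\colon X_{L'}\to X_L$ takes some slope with denominator divisible by $q$ to another such slope. Then $h$ preserves all slopes, and so $L=L'$.*

To see this, write $h(\lambda')=\lambda$ and $h(\mu')=\mu+k\lambda$ as before. The given slope $a/b$ goes to $a/(b+ka)$. So $q\mid ka$, and hence $q\mid k$. If $k\ne0$, then $1/k$ surgery on $L$ is $S^3$, contrary to Lemma 4 and (0). This proves (†).

Define $N,V,\varepsilon$ and thin curves using $X_J$. Step 1 holds unchanged. If $J'$ is not a cable, so does Step 2. We then obtain a homeomorphism $X_{J'}\to X_J$ taking $p/Q'$ to $p/Q$, and (†) finishes the proof.

So let $J'$ be the $(r',s')$-cable of a non-trivial knot $L'$. By (B), its filled cable space is carried to a Seifert block $E$ of $M$ with a single boundary torus $T$. The other side of $T$ is identified with $X_{L'}$.

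*Suppose that $E$ is the filled block of $M$.* Then the outer block of $X_J$ is Seifert with two boundary tori. By (A), $J$ is the $(r,s)$-cable of a non-trivial knot $L$. The homeomorphism $X_{L'}\to X_L$ takes the fibre slope $r'/s'$ to $r/s$. By (∗), it takes $p/(s'^2Q')$ to $p/(s^2Q)$. By (†) we get $L=L'$, $r/s=r'/s'$ and $Q=Q'$, as required.

*Suppose instead that $E$ is one of the finitely many unfilled blocks of $X_J$.* We derive a contradiction by filling along the meridian of $L'$. This filling is also used in [So, SW], where the cyclic surgery theorem is then applied. Here (0) suffices.

On $T$, let $\varphi$ be the fibre slope of $E$, let $\omega$ be the slope that is rationally null-homologous in $E$, and let $\nu$ be the meridian of $L'$. The slopes $\varphi$ and $\omega$ depend only on $E$. Since $s'$ is the order of an exceptional fibre of $E$, and by (∗),
$$\Delta(\nu,\varphi)=s'\le N,\qquad \Delta(\nu,\omega)\ge q .$$
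In particular, for large $q$ the slope $\nu$ avoids any prescribed finite set.

Filling $X_J\setminus\operatorname{int}E$ along $p/Q$ gives $X_{L'}$, so filling it along both $p/Q$ and $\nu$ gives $S^3$. Let $Z$ be the block of $X_J$ adjacent to $E$.

- If $Z$ is hyperbolic, it stays hyperbolic under these fillings by (C). (Apply (C) to two tori if $Z$ is the outer block.)
- If $Z$ is Seifert, its fibre slope $\psi$ on $T$ differs from $\varphi$. Only finitely many slopes are within distance $N$ of $\varphi$ and within distance 1 of $\psi$. So $\Delta(\nu,\psi)\ge2$.

In either case the two fillings turn blocks into blocks. Thus $S^3$ is glued from blocks, contradicting (0). ∎
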